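\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notterm}{Notation--Terminology}
\newtheorem*{example*}{Examples}

\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singular Measures on Motion Groups]{On Mixing and Ergodicity of Singular Measures in Locally Compact Motion Groups}
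\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=A\times_\varphi K$ be second countable, with $A$ Abelian and $K$ compact. For spread-out probability measures on $G$, Anoussis and Gatzouras characterized mixing and ergodicity by spectral conditions on the Fourier transform, and showed that weak mixing implies mixing. We prove that each of these three results holds for all probability measures if and only if an open subgroup of $K$ acts by commuting automorphisms on the quotient of $A$ by a compact invariant subgroup. Every other such $G$, for instance the group of rigid motions of $\mathbb{R}^3$, carries a symmetric measure of full support which satisfies the spectral conditions and is weakly mixing, but is not mixing. This answers a question of Rosenblatt.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the motion groups on which the theorems of Anoussis and Gatzouras \cite{AG2} hold with no regularity assumption on the measure.

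A \emph{motion group} is a semi-direct product $G=A\times_\varphi K$ of a locally compact Abelian group $A$ and a compact group $K$. Write $L^1_0(G)$ for the integrable functions of integral zero, $\mu^n$ for the convolution powers of a probability measure $\mu$, and $\hmu(U)=\int U(x^{-1})\,d\mu(x)$ for its Fourier transform. We are concerned with the following properties, in which $\sigma$ is the spectrum and $\varrho$ the spectral radius.
\begin{itemize}
\item[(M)] $\mu$ is \emph{mixing}: $\norm{f*\mu^n}_1\to0$ for all $f\in L^1_0(G)$.
\item[(WM)] $\mu$ is \emph{weakly mixing}: $\frac1n\sum_{k<n}\abs{\int(f*\mu^k)h\,d\lambda_G}\to0$ for all $f\in L^1_0(G)$ and $h\in L^\infty(G)$.
\item[(E)] $\mu$ is \emph{ergodic}: $\norm{\frac1n\sum_{k<n}f*\mu^k}_1\to0$ for all $f\in L^1_0(G)$.
\item[(A)] $\mu$ is \emph{adapted}: no proper closed subgroup carries $\mu$.
\item[(ASA)] $\mu$ is \emph{aperiodic}: it is adapted, and no coset of a proper closed normal subgroup carries it.
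\item[(S)] $1\notin\sigma(\hmu(U))$ for all $[U]\in\hG\smallsetminus\set{\mathbf 1_G}$.
\item[(SR)] $\varrho(\hmu(U))<1$ for all $[U]\in\hG\smallsetminus\set{\mathbf 1_G}$.
\end{itemize}
The main theorem of \cite{AG2} is that (M)$\Leftrightarrow$(SR) on a motion group, provided that $\mu$ is \emph{spread-out}, that is, some $\mu^n$ is non-singular. Under the same proviso it is shown there that (E)$\Leftrightarrow$(S) and (M)$\Leftrightarrow$(WM).

Call the action $\varphi$ \emph{essentially Abelian} if there are an open subgroup $K_1$ of $K$ and a compact $K$-invariant subgroup $L$ of $A$ such that the automorphisms of $A/L$ induced by $K_1$ commute with one another. For second countable $G$ we prove the following.
\begin{itemize}
\item[(I)] If $\varphi$ is essentially Abelian, then for \emph{every} probability measure on $G$,
\begin{equation}\label{equiv}
\text{(M)}\Leftrightarrow\text{(WM)}\Leftrightarrow\text{(ASA)}\Leftrightarrow\text{(SR)}
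\quad\text{and}\quad
\text{(E)}\Leftrightarrow\text{(A)}\Leftrightarrow\text{(S)}.
\end{equation}
For arbitrary $\varphi$, \eqref{equiv} holds as soon as the projection of the measure to $K$ is spread-out (Theorem \ref{positive}).
\item[(II)] If $\varphi$ is not essentially Abelian, then $G$ carries two symmetric probability measures of full support which satisfy (SR). One is not ergodic. The other is weakly mixing but not mixing (Theorem \ref{negative}).
\item[(III)] Consequently, each of the three equivalences of \cite{AG2} holds for all probability measures on $G$ if and only if $\varphi$ is essentially Abelian (Corollary \ref{dichotomy}).
\end{itemize}
Thus the spread-out assumption can be dropped on the group of rigid motions of $\mathbb{R}^d$ exactly when $d\ls2$. In Section \ref{final} we extend (I) to all motion groups, and (II) and (III) to all $\sigma$-compact ones; the others carry no adapted measure.

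Let us compare this with earlier work. For Abelian and for compact groups, \eqref{equiv} goes back to \cite{ChD,Fog,KI}. Rosenblatt \cite[p.~33]{Ros} asked whether weak mixing implies mixing on general locally compact groups. Positive answers are known for spread-out measures (see \cite{Gl,AG2}) and for all measures on SIN groups \cite{Jaw}. By (II) the answer is negative. We know of no earlier counterexample.

The closest work is that of B\'enard and Frisch \cite{BF}. They prove that a connected Lie group is \emph{Choquet--Deny}, meaning that (A)$\Rightarrow$(E) for all measures, if and only if every element of its commutator subgroup has a relatively compact conjugacy class. When this fails they construct a symmetric adapted measure which is not ergodic. For connected Lie motion groups, therefore, what we say about (A)$\Rightarrow$(E) is due to them. What we add is the passage to all motion groups, the Fourier criteria, and the results on mixing and weak mixing. We show in Section \ref{final} that a counterexample to Rosenblatt's question, on a nilpotent group, can also be derived from their theorem. For the Choquet--Deny property of compactly generated totally disconnected groups of polynomial growth, see \cite{JR}.

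The proofs in \cite{AG2} rest on quasi-compactness and on a spectral radius formula, and both need a non-singular power of $\mu$ to be effective. For (I) we use instead almost invariant vectors and the method of periods of harmonic functions, developed by Azencott \cite{Az}, Guivarc'h \cite{Gu} and Raugi, and used also in \cite[\S3]{BF}. For (II) we build a walk whose starting point can be read off from its present position. The use of record steps for this purpose comes from Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, and fractal measures built from generic elements appear in \cite{BF}. Ergodicity is produced by averaging over F\o lner sets, as in \cite{Ros,KV}. The new point is to make the averaging reversible for an observer who knows the time. A step which translates by an element $\theta$ of a F\o lner set also imitates a string of ordinary steps, and the length of that string encodes $\theta$. A second device, a relation among three steps which the walk never has occasion to use, forces (SR).

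\begin{notterm}
Until Section \ref{final} all groups are locally compact, Hausdorff and second countable. Haar measure is $\lambda_G$, normalized when $G$ is compact. Representations are unitary and strongly continuous, and $U(\mu)=\int U\,d\mu=\hmu(U)^*$ for a probability measure $\mu$. We write $H'=[H,H]$.

We regard $A$ and $K$ as subgroups of $G=A\times_\varphi K$, with $(a,\kappa)=a\kappa$, and denote their neutral elements by $0$ and $1$ and that of $G$ by $e$. The projection onto $K$ is $\pi_K$. The group $G$ acts on $A$ by $(a,\kappa)\cdot y=a+\varphi_\kappa(y)$. When $\varphi$ is essentially Abelian we take $K_1$ normal in $K$, as we may, and put $G_1=AK_1$. Then $G_1$ is open, normal and of finite index, and $[G_1',A]\subseteq L$.
\end{notterm}

\section{Harmonic Functions on General Groups}\label{general}

In this Section $G$ need not be a motion group. Let $X_n=x_1\cdots x_n$ be the random walk with independent increments of law $\mu$, and consider the equation
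\begin{equation}\label{eigen}
\int h(xy)\,d\mu(y)=\lambda h(x)\qquad(h\in L^\infty(G),\ \abs\lambda=1).
\end{equation}
Its solutions with $\lambda=1$ are called \emph{harmonic}. The measure $\mu$ is ergodic if and only if all harmonic functions are constant \cite{Ros}. It is weakly mixing if and only if, in addition, \eqref{eigen} has no non-zero solution with $\lambda\ne1$ \cite{ALW}. By convolution on the left, it suffices in both criteria to consider $h$ with $\sup_x\abs{h(ux)-h(x)}\to0$ as $u\to e$.

Let $\cS$ be the space of uniformly bounded sequences $h=(h_n)_{n\gr0}$ of functions on $G$ such that
\[
h_n(x)=\int h_{n+1}(xy)\,d\mu(y),\qquad \lim_{u\to e}\ \sup_{n,x}\abs{h_n(ux)-h_n(x)}=0 .
\]
It is invariant under left translations and under the shift of the index. For $h\in\cS$, the sequence $h_n(xX_n)$ is a bounded martingale. By separability and equicontinuity, almost surely $F(x)=\lim h_n(xX_n)$ exists for all $x$, and $h_0(x)=\EE F(x)$. Orthogonality of martingale increments gives
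\[
\sum_{n}\EE\int\abs{h_{n+m}(xX_ny)-h_n(xX_n)}^2\,d\mu^m(y)\ls m\norm h_\infty^2 .
\]
Hence, if $W$ is independent of the walk and its law is absolutely continuous with respect to $\mu^m$, then almost surely
\begin{equation}\label{insert}
h_{n+m}(xX_nW)\to F(x)\quad\text{locally uniformly in }x .
\end{equation}
The next three lemmas are standard.

\begin{lemma}\label{tail}
If every element of $\cS$ is constant, then $\mu$ is mixing.
\end{lemma}

\begin{proof}
Suppose $f\in L^1_0(G)$ and $\inf_m\norm{f*\mu^m}_1>0$. Choose $\phi\in L^1(G)$ with $\phi*f$ close to $f$, and $\psi_m$ in the unit ball of $L^\infty(G)$ with $\int(\phi*f*\mu^m)\psi_m\,d\lambda_G\gr c>0$. The functions
\[
h^{(m)}_n(x)=\iint\phi(u)\psi_m(uxy)\,d\lambda_G(u)\,d\mu^{m-n}(y)\qquad(n\ls m)
\]
are uniformly bounded and uniformly equicontinuous. Along a subsequence of $m$ they converge pointwise to some $h\in\cS$ with $\int fh_0\,d\lambda_G\gr c$.
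\end{proof}

\begin{lemma}\label{wm}
An ergodic measure is adapted. An adapted measure satisfying \textup{(SR)} is aperiodic. A measure is weakly mixing if and only if it is ergodic and aperiodic.
\end{lemma}

\begin{proof}
If a closed subgroup $H$ carries $\mu$, all bounded continuous functions on $G/H$ are harmonic. If $\mu$ is adapted and is carried by a coset of a proper closed normal subgroup $H$, then $G/H$ is Abelian, so some non-trivial character is constant on $\supp\mu$. This contradicts both (SR) and (WM).

It remains to show that an ergodic aperiodic $\mu$ is weakly mixing. Let $h\neq0$ be a uniformly continuous solution of \eqref{eigen}, and $F(x)=\lim\lambda^{-n}h(xX_n)$. For $g\in G$, the continuous function $x\mapsto\EE[F(gx)\overline{F(x)}]$ is harmonic, so it is a constant $\chi(g)$. By the Markov property, the conditional expectation of $F(gx)\overline{F(x)}$ given $X_1,\dots,X_n$ is also $\chi(g)$. Thus $F(gx)\overline{F(x)}=\chi(g)$ almost surely. Scale $h$ so that $\chi(e)=1$. Then $\abs F=1$ and $F(gx)=\chi(g)F(x)$, whence $h(gx)=\chi(g)h(x)$. So $\chi$ is a continuous character with $\int\chi\,d\mu=\lambda$, and aperiodicity gives $\lambda=1$.
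\end{proof}

\begin{lemma}\label{strong}
If $\mu$ satisfies \textup{(SR)}, then for every representation $U$ of $G$ the powers $\hmu(U)^n$ converge strongly to the projection onto the $G$-invariant vectors.
\end{lemma}

\begin{proof}
We may take $U$ cyclic. It is then a direct integral of irreducible representations \cite[\S7.4]{Fol}, and dominated convergence applies.
\end{proof}

\section{Unitary Representations of Motion Groups}\label{reps}

Let now $G=A\times_\varphi K$. For $\alpha\in\hA$ let $K_\alpha$ be its stabilizer. By Mackey's theorem \cite[Theorem 6.42]{Fol}, the irreducible representations $U$ of $G$ are those induced from a finite-dimensional irreducible representation $V$ of some $AK_\alpha$ which restricts on $A$ to a multiple of $\alpha$. Such a $U$ acts on a subspace of $L^2(K;\mathcal H_V)$. If $[x,A]\subseteq\ker U$, then $\pi_K(x)$ fixes every point of the orbit of $\alpha$, and
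\begin{equation}\label{diag}
[U(x)\xi](\kappa)=V(\kappa^{-1}x\kappa)\,\xi(\kappa).
\end{equation}
The representation $\varLambda_\alpha=\operatorname{ind}_A^G\alpha$ acts on $L^2(K)$ by
\begin{equation}\label{Lambda}
[\varLambda_\alpha(a,\kappa)\phi](\kappa')=\alpha(\kappa'^{-1}\cdot a)\,\phi(\kappa^{-1}\kappa').
\end{equation}
For $\alpha\ne0$ it is a direct sum of non-trivial irreducible representations \cite[\S3]{AG2}.

\subsection{Almost Invariant Vectors}
For $S\subseteq G$ let $\varGamma_S$ be the group of all products $x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n}$ with $x_k\in S$, $\varepsilon_k=\pm1$ and $\sum\varepsilon_k=0$. The set $S$ normalizes $\varGamma_S$ and lies in one of its cosets. So $\varGamma_S$ is dense in $G$ if $S$ carries an aperiodic measure.

\begin{proposition}\label{gap}
An aperiodic probability measure $\mu$ on $G$ satisfies \textup{(SR)} in each of the following cases:
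\begin{enumerate}
\item[(i)] $\varGamma_S\cap A$ is dense in $A$ for every $\sigma$-compact $S$ with $\mu(S)=1$;
\item[(ii)] $\pi_K(\mu)$ is spread-out on $K$;
\item[(iii)] $\varphi$ is essentially Abelian.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{kernel}
Let $U$ be irreducible, let $\xi_n$ be unit vectors, and let $\varGamma$ be a subgroup with $\norm{U(x)\xi_n-\xi_n}\to0$ for all $x\in\varGamma$. If $Z$ is a normal subgroup of $G$ such that $\varGamma\cap Z$ is dense in $Z$ and $[Z,A]\subseteq\ker U$, then $Z\subseteq\ker U$.
\end{lemma}

\begin{proof}
The vectors fixed by $V(Z)$ form a $V$-invariant subspace. If it is all of $\mathcal H_V$, we conclude by \eqref{diag}. Otherwise it is zero. Then for each $\kappa\in K$ and each unit vector $v\in\mathcal H_V$ there is $x\in\varGamma\cap Z$ with $V(\kappa^{-1}x\kappa)v\ne v$. By compactness there are $x_1,\dots,x_m\in\varGamma\cap Z$ and $c>0$ with
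\[
\sum_k\norm{V(\kappa^{-1}x_k\kappa)v-v}^2\gr c\norm v^2\qquad(\kappa\in K,\ v\in\mathcal H_V).
\]
Taking $v=\xi_n(\kappa)$ and integrating gives $\sum_k\norm{U(x_k)\xi_n-\xi_n}^2\gr c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $U$ be irreducible with $\varrho(U(\mu))=1$. We show that $U$ is trivial. A spectral value $\lambda$ of modulus one lies on the boundary of the spectrum, so there are unit vectors with $U(\mu)\xi_n-\lambda\xi_n\to0$. Then $\int\norm{U(x)\xi_n-\lambda\xi_n}^2d\mu(x)\to0$. Along a subsequence the integrand tends to $0$ on a $\sigma$-compact set $S$ of full measure. Lemma \ref{kernel} therefore applies to the dense subgroup $\varGamma=\varGamma_S$.

(i) Apply the Lemma to $Z=A$, and then to $Z=G$.

(ii) For some $m$ the set $\pi_K(S^m)$ has positive Haar measure. By the Steinhaus--Weil theorem the dense subgroup $\pi_K(\varGamma)$ is open, so it equals $K$. The closure $A_1$ of $\varGamma\cap A$ is thus $K$-invariant. The image of $\varGamma$ in $G/A_1$ is $\sigma$-compact and projects bijectively onto $K$. The inverse bijection is a Borel homomorphism, hence continuous, so this image is compact. As it is also dense, $A_1=A$, and we conclude as in (i).

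(iii) The orbit of $\alpha|_L$ in the discrete group $\widehat L$ is finite. Shrink $K_1$ so that it fixes this orbit pointwise; then $[L,G_1]\subseteq\ker U$. Since $\varGamma\cap G_1$ is dense in $G_1$, the group $\varGamma$ meets each of the normal subgroups
\[
G_1'',\qquad [G_1',G_1],\qquad G_1',\qquad G_1,\qquad G
\]
in a dense subgroup. We apply the Lemma to them in this order. The hypothesis $[Z,A]\subseteq\ker U$ holds for the first two because the three subgroups lemma gives
\begin{align*}
[G_1'',A]&\subseteq[[G_1',A],G_1']\subseteq[L,G_1],\\
[[G_1',G_1],A]&\subseteq[[G_1,A],G_1']\,[[A,G_1'],G_1]\subseteq G_1''\,[L,G_1].
\end{align*}
For each of the last three, $[Z,A]$ lies in the preceding group of the list.
\end{proof}

\subsection{Vectors Fixed by a Subgroup}

\begin{proposition}\label{fixed}
Let $H$ be a proper closed subgroup of $G$. If $\pi_K(H)$ is closed, or if $\varphi$ is essentially Abelian, then $H$ fixes a non-zero vector in some non-trivial irreducible representation of $G$.
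\end{proposition}

\begin{proof}
If $\pi_K(H)$ is not dense, Frobenius reciprocity supplies such a representation of $K$. So let $\pi_K(H)$ be dense. Then $H\cap A$ is $K$-invariant and different from $A$.

If $\pi_K(H)=K$, we argue as in \cite[\S8]{AG2}. After division by $H\cap A$, the group $H$ is a compact complement of $A\neq\set0$. For any $\alpha\ne0$, the restriction of $\varLambda_\alpha$ to $H$ is the regular representation, which has a fixed vector.

Let $\varphi$ be essentially Abelian. Consider a compact normal subgroup $C$ centralized by $A$. If $HC\ne G$, it suffices to treat $HC/C$ in $G/C$. If $HC=G$, the conclusion holds for the following reason. The group $C$ is transitive on $G/H$, and $G$ preserves the unique $C$-invariant probability measure. The $C$-isotypic subspaces of $L^2(G/H)$ are finite-dimensional and consist of continuous functions. The group $G$ permutes them through $K$, hence with finite orbits. So there is a non-zero finite-dimensional $G$-invariant space of continuous functions orthogonal to the constants. Evaluation at $eH$ is a non-zero $H$-invariant functional on it, as required.

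Using this first with $C=L$ and then with $C=\overline{K_1'}$, we reduce to the case that $K_1$ is Abelian. Dividing by $H\cap A$, we may also assume $H\cap A=\set0\ne A$. Then $H_1=H\cap G_1$ embeds densely in $K_1$, and is Abelian. It is enough to find $\alpha\ne0$ and a non-zero $\phi\in L^2(K_1)\subseteq L^2(K)$ fixed by $\varLambda_\alpha(H_1)$. Indeed the vectors $\varLambda_\alpha(x)\phi$, $x\in H/H_1$, have disjoint supports, and their sum is fixed by $H$.

If $K_1$ acts trivially on $A$, take a character $(a,\kappa)\mapsto\alpha(a)\overline{\phi(\kappa)}$ of the Abelian group $G_1$ which is trivial on $H_1$ and not on $A$. Otherwise take $(a_0,\kappa_0)\in H_1$ with $\varphi_{\kappa_0}\ne\mathrm{id}$, and $\beta\in\hA$ such that $\alpha(a):=\beta(a-\kappa_0\cdot a)$ is non-trivial. Every $(a,\kappa)\in H_1$ commutes with $(a_0,\kappa_0)$, so $a-\kappa_0\cdot a=a_0-\kappa\cdot a_0$. By \eqref{Lambda}, the function $\phi(\kappa')=\beta(\kappa'^{-1}\cdot a_0)$ on $K_1$ is fixed by $H_1$.
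\end{proof}

\section{Mixing and Ergodicity in Motion Groups}

Our aim in this Section is (I).

\begin{theorem}\label{positive}
Let $\mu$ be a probability measure on a motion group $G=A\times_\varphi K$. If $\varphi$ is essentially Abelian, or if $\pi_K(\mu)$ is spread-out on $K$, then the equivalences \eqref{equiv} hold for $\mu$.
\end{theorem}

In the following three lemmas $\mu$ is aperiodic and satisfies (SR). Let $P$ be the kernel of the action of $G$ on $\cS$ by left translations, and put $M=\set{c\in G\colon[c,A]\subseteq P}$. Both are closed normal subgroups, and $M$ contains the centralizer of $A$.

\begin{lemma}\label{periods}
Let $W$ and $W'$ be random elements of $G$, not necessarily independent, each of law $\mu^m$. Then almost surely $W'W^{-1}\in M$ implies $W'W^{-1}\in P$.
\end{lemma}

\begin{proof}
Fix $h\in\cS$, and take the walk independent of $(W,W')$. Put $c=W'W^{-1}$ and $\kappa_n=\pi_K(X_n)$. If $c\in M$, then modulo $P$ conjugating $c$ by an element of $G$ is the same as conjugating it by the $K$-component. So
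\[
h_{n+m}(xX_nW')=h_{n+m}(x\kappa_nc\kappa_n^{-1}X_nW).
\]
An adapted walk on a compact metrizable group almost surely has every point as a limit point. Let $\kappa_n\to\pi_K(x)^{-1}$ along a subsequence. By \eqref{insert} we get $F(x)=F(cx)$ for all $x$. Averaging over the walk gives $h_0=h_0(c\,\cdot)$ almost surely on $\set{c\in M}$. This is a closed condition on $c$, so it holds on the support of the restriction to $M$ of the law of $c$. That support does not depend on $h$, and $\cS$ is shift-invariant, so the support lies in $P$.
\end{proof}

\begin{lemma}\label{trivial}
If $K_1'$ acts trivially on $A$ for some open normal subgroup $K_1$ of $K$, or if $\pi_K(\mu)$ is spread-out, then $\cS$ consists of constants.
\end{lemma}

\begin{proof}
Let $X_n'$ be an independent copy of $X_n$. We claim that for some compact $C\subseteq G$,
\begin{equation}\label{tight}
\inf_n\PP(X_n'X_n^{-1}\in CP)>0 .
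\end{equation}

In the first case $G_1'\subseteq M$. Let $\varSigma$ be the semigroup generated by $e$ and $\supp\mu$. Apply Lemma \ref{periods} to $W'=xy$ and $W=yx$, with $x,y$ independent of laws $\mu^k,\mu^l$. Since $G_1$ is open and $P$ is closed, any two elements of $\varSigma\cap G_1$ commute modulo $P$. Now $\varSigma$ maps onto the finite group $G/G_1$. By Schreier's lemma, $\langle\varSigma\rangle\cap G_1$ is generated by elements $xy^{-1}$ with $x,y\in\varSigma$ in the same coset, and $xy^{-1}=(xz)(yz)^{-1}$ with $xz,yz\in\varSigma\cap G_1$ for a suitable $z\in\varSigma$. So $\varSigma\cap G_1$ generates a dense subgroup of $G_1$. Hence $G_1'\subseteq P$, and therefore $G_1\subseteq M$. The event $X_n'X_n^{-1}\in G_1$ has probability at least $1/[G:G_1]$, and Lemma \ref{periods} gives \eqref{tight} with $C=\set e$.

In the second case we use that the powers of an aperiodic spread-out measure on a compact group converge in norm to Haar measure \cite{AG1}. Fix $m$ with $\norm{\pi_K(\mu)^m-\lambda_K}\ls1/4$. Given $(X_n,X_n')$, we can choose $Y,Y'$, each of conditional law $\mu^m$, so that $\pi_K(YX_n)=\pi_K(Y'X_n')$ with probability at least $3/4$. On this event $Y'X_n'X_n^{-1}Y^{-1}$ lies in $A$, hence almost surely in $P$ by Lemma \ref{periods}. If $C_0$ is compact and $\mu^m(C_0)\gr3/4$, we obtain \eqref{tight} with $C=C_0^{-1}C_0$.

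Let $U$ be the left regular representation of $G/P$, and choose $\xi\gr0$ in $L^2(G/P)$ with $\langle U(x)\xi,\xi\rangle\gr1$ on $C$. By \eqref{tight},
\[
\norm{\hmu(U)^n\xi}^2=\EE\langle U(X_n'X_n^{-1})\xi,\xi\rangle
\]
does not tend to zero. By Lemma \ref{strong}, $U$ has a non-zero invariant vector, so $G/P$ is compact. Let $R$ be its right regular representation. For $h\in\cS$ and $\psi\in L^2(G/P)$ of integral zero, Lemma \ref{strong} gives $\langle h_0,\psi\rangle=\langle h_n,\hmu(R)^n\psi\rangle\to0$. So $h_0$ is constant, and by shift-invariance so is $h$.
\end{proof}

\begin{lemma}\label{lift}
Let $L$ be a compact $K$-invariant subgroup of $A$. If all $L$-invariant elements of $\cS$ are constant, then $\cS$ consists of constants.
\end{lemma}

\begin{proof}
For $h\in\cS$, the integrals $\iint\abs{h_{n+m}(lxy)}^2\,d\lambda_L(l)\,d\mu^m(y)$ increase with $m$. As a function of $(n,x)$ their limit is an $L$-invariant element of $\cS$, hence a constant, which we call $\norm h_2^2$. This defines a translation-invariant Hilbert seminorm on $\cS$, with
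\[
\int_L\abs{h_n}^2\,d\lambda_L\ls\norm h_2^2\ls\norm h_\infty^2\qquad(n\gr0).
\]
Left translation therefore gives a representation $U$ of $G$ on the associated Hilbert space.

Let $\psi$ be the sum of the characters in a $K$-orbit in $\widehat L\smallsetminus\set0$; such an orbit is finite. The functionals $\varPhi_n(h)=\int_Lh_n\psi\,d\lambda_L$ are uniformly bounded for $\norm{\cdot}_2$. They vanish on the range of $U(\lambda_L)$, and so on invariant vectors. Since $\psi\,d\lambda_L$ is invariant under conjugation by $G$,
\[
\varPhi_0(h)=\iint h_n(yl)\psi(l)\,d\lambda_L(l)\,d\mu^n(y)=\varPhi_n\bigl(\hmu(U)^nh\bigr),
\]
which tends to $0$ by Lemma \ref{strong}. Applying this to the translates of $h$, we see that all non-trivial Fourier coefficients of $l\mapsto h_0(xl)$ vanish. The same holds for the shifts of $h$, so $h$ is $L$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
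Let $\mu$ be aperiodic. It satisfies (SR) by Proposition \ref{gap}. If $\pi_K(\mu)$ is spread-out, $\cS$ consists of constants by Lemma \ref{trivial}. If $\varphi$ is essentially Abelian, the same follows from Lemma \ref{trivial} applied to $G/L$, and Lemma \ref{lift}. So $\mu$ is mixing, by Lemma \ref{tail}. Also (M)$\Rightarrow$(WM)$\Rightarrow$(ASA) and (E)$\Rightarrow$(A), by Lemma \ref{wm}.

Let $H$ be the closed subgroup generated by $\supp\mu$. If $\pi_K(\mu)$ is spread-out, $\pi_K(H)$ has positive Haar measure, so it is open and closed. In both cases Proposition \ref{fixed} shows that (S) forces $H=G$. Thus (S)$\Rightarrow$(A), and by Lemma \ref{wm} also (SR)$\Rightarrow$(ASA).

Finally, if $\mu$ is adapted, then $\frac12(\delta_e+\mu)$ is aperiodic and satisfies the hypothesis of the Theorem. So it is mixing and satisfies (SR). It has the same harmonic functions as $\mu$, and its Fourier transform is $\frac12(I+\hmu(U))$. Hence $\mu$ satisfies (E) and (S).
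\end{proof}

\section{Failure of Mixing}\label{failure}

This Section and the next are devoted to the converse.

\begin{theorem}\label{negative}
Let $G=A\times_\varphi K$ be a motion group with $\varphi$ not essentially Abelian. Then there are symmetric probability measures $\mu_1,\mu_2$ with support $G$, both satisfying \textup{(SR)}, such that
\begin{enumerate}
\item[(i)] $\mu_1$ is not ergodic;
\item[(ii)] $\mu_2$ is weakly mixing and not mixing.
\end{enumerate}
\end{theorem}

Assume from now on that $\varphi$ is not essentially Abelian. In particular $A$ is not compact. Fix a compatible invariant metric $\abs{a-a'}$ on $A$ with compact closed balls \cite{Str}. Taking the maximum over $K$ and rescaling, we may assume that it is $K$-invariant and that $\abs{y_1}=1$ for some $y_1\in A$. Then $G$ acts on $A$ by isometries. With a bi-invariant metric $d_K$ on $K$, the formula $d((a,\kappa),(a',\kappa'))=\abs{a-a'}+d_K(\kappa,\kappa')$ defines a complete left-invariant metric on $G$.

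Call an endomorphism of $A$ \emph{bounded} if its range is bounded. The $\kappa\in K$ with $\varphi_\kappa-\mathrm{id}$ bounded form a normal subgroup $N$. For any endomorphism $E$, the set of $\kappa$ with $\varphi_\kappa-E$ bounded is empty or a coset of $N$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{generic}
Let $v\neq v'$ be group words in $n$ variables, in each of which every variable occurs at most once, with exponent $\pm1$. Then the set of points of $K^n$ at which $v$ and $v'$ agree modulo $N$ is meagre. In particular $N$ is meagre.
\end{lemma}

\begin{lemma}\label{escape}
Given finitely many unbounded endomorphisms $E_k$ of $A$ and $R>0$, there is $b\in A$ with $\abs{E_kb}>R$ for all $k$.
\end{lemma}

\subsection{Levels and Steps}
The construction depends on a sequence of non-empty finite sets $\varTheta_i=\set{\theta_{i,0},\dots,\theta_{i,M_i-1}}\subseteq A$, $i\gr1$, which is arbitrary for now. Put
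\[
\varDelta_i=1+2\max_{\theta\in\varTheta_i}\abs\theta,\qquad \epsilon_j=2^{-j}/100 .
\]

We divide the positive integers, called \emph{levels}, into consecutive blocks $(j_{i-1},j_i]$ of length at least two, with $j_0=0$. The first level of a block is \emph{auxiliary}, the last is \emph{averaging}, and the others are \emph{ordinary}. For $j$ in the $i$-th block, let $p_j$ be $\epsilon_j$, $1/(10i)$ or $1/(10j)$ in these three cases respectively. Note that $\sum p_j^2<4/100$. Put $q_1=1$ and $q_{j+1}=(1-p_j)q_j$. Let $n_0=0$, and let $n_j$ be the least integer $\gr3$ with
\begin{equation}\label{nj}
(1-q_{j+1})^{n_j}\ls\epsilon_j .
\end{equation}
The $n_j$ are non-decreasing. The number $T_i:=n_{j_{i-1}}+1$ depends only on the first $i-1$ blocks. Since $\sum1/j=\infty$, we can and do make the $i$-th block so long that
\begin{equation}\label{long}
q_{j_i}M_iT_i\ls1/i .
\end{equation}

A \emph{step} is a point $s=(t,r)$ of $\varOmega=(0,1]\times\set{\pm1,\pm2,\pm3}$, which carries the uniform probability measure. It is \emph{positive} if $r>0$, and it has \emph{level} $j$ if $q_{j+1}<t\ls q_j$. So a random step has level $\gr j$ with probability $q_j$, and given this it has level $j$ with probability $p_j$. For a $G$-valued map $g$ and a sequence $\bs=(s_1,\dots,s_n)$, we write $g(\bs)=g(s_n)\cdots g(s_1)$ and $\len\bs=n$.

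\subsection{Construction of the Measure}
Fix a sequence $(z_i,a_i)$ in $G\times A$ all of whose tails are dense. We define inductively numbers $\eta_j>0$, with $\eta_0=1$, and maps $g_j$ from the steps of level $\ls j$ to $G$. Each $g_j$ will be piecewise constant in $t$, with finitely many pieces, and will satisfy
\begin{equation}\label{relations}
\begin{gathered}
g_j(t,-r)=g_j(t,r)^{-1},\\
g_j(t,1)\,g_j(t,2)\,g_j(t,3)\in A\quad\text{on auxiliary levels.}
\end{gathered}
\end{equation}
Let $j$ lie in the $i$-th block. Stage $j$ has three parts.

\smallskip
\noindent(a) \emph{The lower levels.} Partition $(q_j,1]$ into finitely many intervals, called \emph{cells}, each lying in one level, on which the maps $g_{j-1}(\cdot,r)$ are constant. Make the partition so fine that $n_j+M_iT_i$ independent uniform points of $(q_j,1]$ fall in distinct cells with probability at least $1-\epsilon_j$. A \emph{letter} of stage $j$ is a pair (cell, $r$), so that every step of level $<j$ determines a letter. A word in these letters, possibly empty, is \emph{simple} if its cells are distinct. There are finitely many simple words.

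Define $g_j$ on letters by perturbing the $K$-components of the values of $g_{j-1}$ on positive letters, keeping their $A$-components and the relations \eqref{relations}. We require that $d(g_j,g_{j-1})\ls\eta_{j-1}/2$ on all letters, and that
\begin{equation}\label{free}
\text{the elements $\kappa(v):=\pi_K(g_j(v))$, $v$ simple, are distinct modulo $N$.}
\end{equation}
To see that this is possible, note that the three $K$-components attached to a cell range over $K^3$ or over $\set{\kappa_1\kappa_2\kappa_3=1}$. Two simple words together involve at most two of the three, and in either case the projection onto any two coordinates is an open map onto $K^2$. By Lemma \ref{generic}, \eqref{free} fails only on a meagre set of choices.

Let $B_j$ be the maximum of $\abs{g_j(s)\cdot0}$ over the steps of level $<j$. (For $j=1$ there are no such steps, and $B_1=0$.) Let $Q_j$ be the compact set $\set{x\in G\colon\abs{x\cdot0}\ls n_jB_j+j+2}$.

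\smallskip
\noindent(b) \emph{The new level.} If $j$ is auxiliary, let $g_j(t,1),g_j(t,2),g_j(t,3)$ be $z_i,z_i^{-1},a_i$ on level $j$.

Otherwise attach to each $t\in(q_{j+1},q_j]$ a \emph{label} $\ell=(\theta,w)$, where $\theta\in A$ and $w$ is a word of stage $j$. On an ordinary level the label is $(0,\varnothing)$. On an averaging level it is a piecewise constant function of $t$, with the following law when $t$ is uniform: $m$ is uniform in $\set{0,\dots,M_i-1}$, $\theta=\theta_{i,m}$, and $w$ consists of the letters of $mT_i$ independent steps conditioned to have level $<j$. For $r>0$ put
\[
g_j(t,r)=g_j(w)\,(b_j+\theta,\kappa_\ell),
\]
where $\kappa_\ell\in K$ and $b_j\in A$ are still to be chosen.

To a step $s=(t,r)$ of level $j$ we assign a \emph{core} $c(s)\in G$, a \emph{shift} $\theta(s)\in A$ and a \emph{hidden word} $w(s)$:
\[
\bigl(c(s),\theta(s),w(s)\bigr)=
\begin{cases}(b_j,\theta,w)&\text{if }r>0,\\ (g_j(s),0,\varnothing)&\text{if }r<0.\end{cases}
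\]
So there is one positive core, and one negative core for each label. For a simple word $v$ and a core $c$, the point $g_j(v)c\cdot0$ equals $E_{v,c}b_j$ plus a term independent of $b_j$. Here $E_{v,c}=\varphi_{\kappa(v)}$ for the positive core, and $E_{v,c}=-\varphi_{\kappa(v)\kappa_\ell^{-1}}$ for the negative core with label $\ell$.

Choose the $\kappa_\ell$ one after another, so near $1$ that $d(\kappa_\ell x,x)\ls\epsilon_j/2$ on $Q_j$, and so that $E_{v,c}-E_{v',c'}$ is unbounded whenever $(v,c)\ne(v',c')$. For $c=c'$ this is \eqref{free}. The other conditions exclude only finitely many cosets of the meagre group $N$ at each choice. The automorphisms $E_{v,c}$ are themselves unbounded. By Lemma \ref{escape} we can now choose $b_j$ so that
\begin{equation}\label{separated}
\begin{gathered}
\text{the points $g_j(v)c\cdot0$, indexed by the pairs $(v,c)$, are at distance}\\
\text{more than $2(n_jB_j+2)+2\varDelta_i$ from one another and from $0$.}
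\end{gathered}
\end{equation}

\smallskip
\noindent(c) \emph{The tolerance.} Choose $0<\eta_j\ls\min\set{\eta_{j-1}/2,\epsilon_j}$ so small that every map $g$ within $\eta_j$ of $g_j$ satisfies
\begin{equation}\label{tolerance}
d\bigl(g(\bs)x,\,g_j(\bs)x\bigr)\ls\epsilon_j/2
\end{equation}
for all sequences $\bs$ of at most $n_j+M_iT_i$ steps of level $\ls j$, and all $x\in Q_j$. If $j$ is averaging we require this also for $x\in(b_j+\varTheta_i)Q_j$. The choice is possible by compactness, as $g_j$ takes finitely many values.

\smallskip
The maps $g_j$ converge to a Borel map $g\colon\varOmega\to G$ which satisfies \eqref{relations} and is within $\eta_j$ of $g_j$ on the levels $\ls j$. The perturbations do not change $\abs{g_j(s)\cdot0}$, so $\abs{g(s)\cdot0}\ls B_j$ on the levels $<j$. \emph{Let $\mu$ be the law of $g$.}

We record the estimate for which the definitions were made. Let $s$ have non-auxiliary level $j$, let $\bu$ be a sequence of fewer than $n_j$ steps of lower level, and let $v$ be the word $w(s)$ followed by the letters of $\bu$. By \eqref{tolerance}, the choice of $\kappa_\ell$ and the left-invariance of $d$,
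\begin{equation}\label{key}
d\bigl(g(\bu)g(s)x,\ g_j(v)\,c(s)\,\theta(s)\,x\bigr)\ls\epsilon_j\qquad(x\in Q_j).
\end{equation}

\begin{lemma}\label{SRmu}
The measure $\mu$ is symmetric, has support $G$, and satisfies \textup{(SR)}.
\end{lemma}

\begin{proof}
Symmetry follows from \eqref{relations}. On the auxiliary level $j$ of the $i$-th block, $g(t,1)$ is within $\epsilon_j$ of $z_i$. So $\mu$ has full support, and is aperiodic. Let $\mu(S)=1$. For almost every $t$ on that level, $g(t,1)g(t,2)g(t,3)$ belongs to $S^3\cap A$, and by \eqref{tolerance} it is within $\epsilon_j$ of $a_i$. Thus $S^3\cap A$ is dense in $A$. Differences of its elements lie in $\varGamma_S$, so Proposition \ref{gap}(i) applies.
\end{proof}

\subsection{Recovering the Starting Point}
We define \emph{good} finite sequences of steps recursively. The empty sequence is good. A sequence $\bs$ with highest level $j$ is good if $j$ is not auxiliary, $\len\bs\ls n_j$, and $\bs=(\bp,s,\bu)$, where $s$ is the only step of level $j$, the sequence $\bp$ is good, and $w(s)$ followed by the letters of $\bu$ is a simple word of stage $j$.

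Let $s_1,s_2,\dots$ be independent random steps, and let $\tau_j$ be the first time at which a step of level $\gr j$ occurs.

\begin{lemma}\label{good}
With probability at least $9/10$, the sequence $(s_1,\dots,s_n)$ is good for every $n$.
\end{lemma}

\begin{proof}
By induction on $n$, it suffices that for no $j$ does one of the following occur.
\begin{enumerate}
\item The level $j$ is auxiliary and $s_{\tau_j}$ has level $j$.
\item The first two steps of level $\gr j$ both have level $j$.
\item None of the first $n_j$ steps has level $>j$.
\item The step $s_{\tau_j}$ has non-auxiliary level $j$, and one gets a non-simple word by appending to $w(s_{\tau_j})$ the letters of the following steps, stopping before the next step of level $\gr j$ or after $n_j$ steps, whichever comes first.
\end{enumerate}
The first three events have probabilities at most $\epsilon_j$, $p_j^2$ and $\epsilon_j$. In the fourth there are at most $n_j+M_iT_i$ cells, and given their number they are the cells of independent uniform points of $(q_j,1]$. So its probability is at most $\epsilon_j$. The total is less than $7/100$.
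\end{proof}

\begin{lemma}\label{strip}
Let $\bs,\bs'$ be good and not both empty. Let $j$ be the highest level occurring in either, and $i$ its block. Suppose $\abs y,\abs{y'}\ls2$ and $\delta:=\abs{g(\bs)\cdot y-g(\bs')\cdot y'}\ls\varDelta_i$. Then level $j$ occurs in both, and the decompositions $\bs=(\bp,s,\bu)$, $\bs'=(\bp',s',\bu')$ satisfy $c(s)=c(s')$ and
\begin{align}
\abs{g(\bp)\cdot y-g(\bp')\cdot y'}&\ls\delta+2\epsilon_j+\abs{\theta(s)-\theta(s')},\label{space}\\
\len\bp-\len\bp'&=\len\bs-\len\bs'+\len w(s)-\len w(s').\label{time}
\end{align}
\end{lemma}

\begin{proof}
Say level $j$ occurs in $\bs$, with associated simple word $v$. The point $z=g(\bp)\cdot y$ satisfies $\abs z\ls n_jB_j+2$. By \eqref{key} with $x=z$,
\begin{equation}\label{near}
\abs{g(\bs)\cdot y-g_j(v)c(s)\cdot(\theta(s)+z)}\ls\epsilon_j .
\end{equation}
So $g(\bs)\cdot y$ is within $n_jB_j+2+\varDelta_i/2$ of $g_j(v)c(s)\cdot0$. If level $j$ did not occur in $\bs'$, then $g(\bs')\cdot y'$ would be within $n_jB_j+2$ of $0$, contrary to \eqref{separated}. Hence \eqref{near} holds for the primed data too, and \eqref{separated} gives $v=v'$ and $c(s)=c(s')$. Since $g_j(v)c(s)$ is an isometry, \eqref{space} follows from \eqref{near}. Finally $\len\bs=\len\bp+1+\len v-\len w(s)$, which gives \eqref{time}.
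\end{proof}

\begin{lemma}\label{recover}
Let $\bs,\bs'$ be good, $\abs y,\abs{y'}\ls2$, and $g(\bs)\cdot y=g(\bs')\cdot y'$. If $\len\bs=\len\bs'$, or if $\varTheta_i=\set0$ for all $i$, then $\abs{y-y'}\ls1/50$.
\end{lemma}

\begin{proof}
In the second case all shifts vanish, and we apply Lemma \ref{strip} until both sequences are empty. The accumulated error is at most $2\sum\epsilon_j=1/50$.

In the first case we descend one block at a time. Suppose we have good sequences of equal length, with levels $\ls j_i$, which send $y$ and $y'$ to points at distance at most $2\sum_{j>j_i}\epsilon_j$. This is so initially, for large $i$. Apply Lemma \ref{strip} until all remaining levels are $\ls j_{i-1}$. Only the first application can be at the averaging level $j_i$, and at the other levels the shifts and hidden words are trivial. So the distances never exceed $\varDelta_i$, and each application is legitimate.

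If the first application was at level $j_i$ with the positive core, let the shifts be $\theta_{i,m}$ and $\theta_{i,m'}$. By \eqref{time}, the lengths of the two remaining sequences differ by $(m-m')T_i$. But these sequences are good, so both lengths are at most $n_{j_{i-1}}<T_i$. Hence $m=m'$. In every case, then, the remaining sequences have equal length and the shifts contributed nothing to \eqref{space}. Our supposition thus holds with $i-1$ in place of $i$. At $i=0$ it is the assertion.
\end{proof}

\begin{proposition}\label{notmixing}
The measure $\mu$ is not mixing. If $\varTheta_i=\set0$ for all $i$, it is not ergodic.
\end{proposition}

\begin{proof}
Let $O_0,O_1\subseteq A$ be the open balls of radius $1/4$ about $0$ and $y_1$. For $k=0,1$ let $f_k$ be the normalized indicator function of $\set{x\colon x^{-1}\cdot0\in O_k}$, and put
\[
D_{k,n}=\set{g(\bs)\cdot y\colon \bs\text{ good},\ \len\bs=n,\ y\in O_k}.
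\]
These sets are analytic, hence universally measurable. As $\mu$ is symmetric, the image of $f_k*\mu^n$ under $x\mapsto x^{-1}\cdot0$ is the law of $g(s_1,\dots,s_n)\cdot y$, with $y$ a random point of $O_k$. By Lemma \ref{good} it gives mass at least $9/10$ to $D_{k,n}$. By Lemma \ref{recover}, $D_{0,n}\cap D_{1,n}=\varnothing$. Hence $\norm{(f_0-f_1)*\mu^n}_1\gr8/5$ for all $n$. If every $\varTheta_i$ is $\set0$, then even $\bigcup_nD_{0,n}$ and $\bigcup_nD_{1,n}$ are disjoint, and the same bound holds for the Ces\`aro means.
\end{proof}

\section{Weak Mixing}

We keep the notation of Section \ref{failure}. Let $A_0$ be a countable dense subgroup of $A$, and now take for $(\varTheta_i)$ a F\o lner sequence of the discrete group $A_0$. Thus, for each $a\in A_0$, the symmetric difference of $\varTheta_i+a$ and $\varTheta_i$ has $o(M_i)$ elements.

\begin{proposition}\label{ergodic}
With this choice, $\mu$ is ergodic.
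\end{proposition}

\begin{proof}
We compose harmonic functions with inversion. Since $\mu$ is symmetric, we must show that a real $d$-uniformly continuous function $h$ with $\abs h\ls1$ and $h(x)=\int h(yx)\,d\mu(y)$ is constant. Let $\omega$ be its modulus of continuity.

For $j=j_i$ let $H_j(x)$ be the mean of $h(g(s)x)$ over the positive steps $s$ of level $j$. We claim that
\begin{equation}\label{average}
\Bigl|H_j(x)-\frac1{M_i}\sum_{\theta\in\varTheta_i}h\bigl((b_j+\theta)x\bigr)\Bigr|\ls2\omega(\epsilon_j)+\frac2i\qquad(x\in Q_j).
\end{equation}
Condition on $\theta(s)=\theta_{i,m}$ and put $x'=(b_j+\theta_{i,m})x$. By \eqref{key}, $h(g(s)x)$ is within $\omega(\epsilon_j)$ of $h(g_j(w(s))x')$. On the other hand $h(x')=\EE\,h(g(\bu)x')$, where $\bu$ consists of $mT_i$ independent steps. By \eqref{long}, conditioning all of them to have level $<j$ changes the expectation by at most $2/i$. Their letters then have the law of $w(s)$, and by \eqref{tolerance} replacing $g(\bu)$ with $g_j(\bu)$ costs at most $\omega(\epsilon_j)$. This proves \eqref{average}.

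Fix $a\in A$. Replacing $x$ by $xa$ in the sum in \eqref{average} translates $\varTheta_i$ by $\pi_K(x)\cdot a$. The functions $\theta\mapsto h((b_j+\theta)x)$ on $A$ all have modulus of continuity $\omega$, and the compact set $K\cdot a$ can be approximated arbitrarily well by finite subsets of $A_0$. The F\o lner property therefore gives
\begin{equation}\label{gamma}
\gamma_i:=\sup\set{\abs{H_{j_i}(xa)-H_{j_i}(x)}\colon x,xa\in Q_{j_i}}\longrightarrow0 .
\end{equation}

Consider the events that $s_{\tau_{j_i}}$ is positive and has level $j_i$. The $i$-th has probability $1/(20i)$. It is independent of the sequence of steps preceding time $\tau_{j_i}$, and that sequence determines the earlier events. So the events are independent, and almost surely infinitely many occur. Fix $i_0$, let $J=j_i$ for the first $i\gr i_0$ whose event occurs, and put $\tau=\tau_J$. This is a finite stopping time. Given $J$ and $Y=g(s_1,\dots,s_{\tau-1})$, the step $s_\tau$ is uniform among the positive steps of level $J$. Optional stopping for the bounded martingale $h(g(s_1,\dots,s_n)x)$ yields
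\[
h(xa)-h(x)=\EE\bigl[H_J(Yxa)-H_J(Yx)\bigr].
\]
Fix $x$. If $i_0$ is large and $\tau\ls n_J$, both $Yx$ and $Yxa$ lie in $Q_J$. By \eqref{nj}, $\PP(\tau_j>n_j)\ls\epsilon_j$. Hence
\[
\abs{h(xa)-h(x)}\ls\sup_{i\gr i_0}\gamma_i+2\sum_{j\gr j_{i_0}}\epsilon_j ,
\]
and by \eqref{gamma} the right side tends to $0$ as $i_0\to\infty$. So $h$ is a function on the compact group $K$, and attains its maximum. As $\mu$ has full support, $h$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $\mu_1$ be the measure constructed with $\varTheta_i=\set0$, and $\mu_2$ the one constructed with the F\o lner sequence. By Proposition \ref{ergodic} and Lemma \ref{wm}, $\mu_2$ is weakly mixing. The other assertions are Lemma \ref{SRmu} and Proposition \ref{notmixing}.
\end{proof}

Theorems \ref{positive} and \ref{negative} together give the classification.

\begin{corollary}\label{dichotomy}
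For a motion group $G=A\times_\varphi K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ is essentially Abelian;
\item[(ii)] a probability measure on $G$ is mixing if and only if it satisfies \textup{(SR)};
\item[(iii)] a probability measure on $G$ is ergodic if and only if it satisfies \textup{(S)};
\item[(iv)] every weakly mixing probability measure on $G$ is mixing;
\item[(v)] every aperiodic probability measure on $G$ is mixing;
\item[(vi)] every adapted probability measure on $G$ is ergodic.\qed
\end{enumerate}
\end{corollary}

\section{Final Remarks}\label{final}

\begin{example*}
If $A$ is $\mathbb{R}^d$ or $\mathbb{Q}_p^d$, a bounded continuous endomorphism is zero. So $\varphi$ is essentially Abelian exactly when $\varphi(K)$ has an open Abelian subgroup. The conditions of Corollary \ref{dichotomy} therefore hold for $\mathbb{R}^2\rtimes O(2)$ and $\mathbb{Q}_p\rtimes\mathbb{Z}_p^\times$. They fail for $\mathbb{R}^d\rtimes SO(d)$ with $d\gr3$, and for $\mathbb{Q}_p^2\rtimes SL_2(\mathbb{Z}_p)$.
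\end{example*}

We next remove the assumption of second countability; measures are now understood to be regular. Let $G$ be a $\sigma$-compact motion group. By the Kakutani--Kodaira theorem \cite[8.7]{HR}, every neighborhood of $e$ contains a compact normal subgroup $C_0$ with $G/C_0$ second countable. Then $C=(C_0\cap A)(C_0\cap K)$ is compact and normal, and $G/C$ is a second countable motion group. Its action is essentially Abelian if and only if $\varphi$ is. As $C$ shrinks, $\lambda_C*f\to f$ in $L^1(G)$, any given irreducible representation becomes trivial on $C$, and $HC\ne G$ for any given proper closed subgroup $H$. So each of the seven properties in the Introduction holds for $\mu$ if and only if it holds for its images in all the groups $G/C$. This extends Theorem \ref{positive}. Theorem \ref{negative} extends by lifting $\mu_1,\mu_2$ from one $G/C$ to $C$-invariant measures on $G$, whose Fourier transforms vanish at the irreducible representations not trivial on $C$.

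If $G$ is not $\sigma$-compact, any $\mu$ is carried by $A_1K$ for some proper open $K$-invariant subgroup $A_1$ of $A$. If $\alpha\ne0$ annihilates $A_1$, the irreducible representation induced from the character $(a,\kappa)\mapsto\alpha(a)$ of $AK_\alpha$ has a vector fixed by $A_1K$. So all seven properties fail, and \eqref{equiv} holds trivially.

Finally, here is the deduction from \cite{BF} announced in the Introduction. Let $G$ be the four-dimensional simply connected nilpotent Lie group of step three, and $z\ne e$ a central element. By \cite[Theorem 1.1]{BF}, a connected nilpotent Lie group is Choquet--Deny if and only if the third term of its lower central series is relatively compact. So $G/\langle z\rangle$ is Choquet--Deny, while $G$ carries an adapted measure $\nu$ which is not ergodic. The measure $\mu=\delta_z*\frac12(\delta_e+\nu)$ is aperiodic. It has an atom at the central element $z$, so by \eqref{insert} its harmonic functions are $z$-invariant, hence constant. By Lemma \ref{wm} it is weakly mixing. It is not mixing, since its powers are central translates of those of $\frac12(\delta_e+\nu)$. This argument depends on the center, and so does not reach groups such as $\mathbb{R}^3\rtimes SO(3)$; nor does it give a symmetric measure.

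\appendix
\section*{Appendix}

Here we prove the two lemmas left over from Section \ref{failure}.

\begin{proof}[Proof of Lemma \ref{generic}]
The formula $\partial(\kappa,\kappa')=\sup_{a\in A}\abs{\kappa\cdot a-\kappa'\cdot a}$ defines a lower semicontinuous bi-invariant pseudo-metric on $K$ with values in $[0,\infty]$. It is finite exactly on the pairs congruent modulo $N$. Suppose the set in question is not meagre. Then one of the closed sets $\set{\partial(v,v')\ls R}$ has an interior point $(\kappa_1,\dots,\kappa_n)$. Let $v_0,v_0'$ be the values of the words at this point.

For $K$-valued expressions in $s,t\in K$, write $\approx$ when their $\partial$-distance is bounded for $s,t$ near $1$. Replacing $\kappa_p$ by $s\kappa_p$ turns $v_0$ into $u_p(s)v_0$ and $v_0'$ into $u_p'(s)v_0'$. Here $u_p(s)$ is the conjugate of $s$ or of $s^{-1}$ by a fixed element, according to the exponent of the $p$-th variable in $v$, and $u_p(s)=1$ if that variable is absent; similarly for $u_p'$. Since $v_0\approx v_0'$, we have $u_p(s)\approx u_p'(s)$. As $v\ne v'$, one of three cases occurs.
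\begin{itemize}
\item Some variable occurs in only one of the words. Then $s\approx1$.
\item The $p$-th variable occurs with opposite exponents, say $+1$ in $v$. Then
\[
u_p(s)u_p(t)=u_p(st)\approx u_p'(st)=u_p'(t)u_p'(s)\approx u_p(t)u_p(s).
\]
\item The $p$-th variable precedes the $q$-th in $v$ and follows it in $v'$. Varying both gives $u_p(s)u_q(t)\approx u_q'(t)u_p'(s)\approx u_q(t)u_p(s)$.
\end{itemize}
In each case $st\approx ts$. So there is a conjugation-invariant neighborhood $W$ of $1$ in $K$ such that the subgroups $(\varphi_{st}-\varphi_{ts})(A)$, $s,t\in W$, all lie in one closed ball about $0$ of positive radius. That ball generates an open subgroup isomorphic to $\mathbb{R}^k\times\mathbb{Z}^l\times C$ with $C$ compact \cite[9.8]{HR}. The subgroups just named are relatively compact, so they lie in $C$. The closed subgroup $L$ which they generate is therefore compact, and it is $K$-invariant. The open subgroup generated by $W$ acts on $A/L$ by commuting automorphisms. Thus $\varphi$ is essentially Abelian, contrary to assumption.
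\end{proof}

\begin{proof}[Proof of Lemma \ref{escape}]
This is a variant of B.~H.~Neumann's covering lemma. For each $k$ there are infinitely many elements of $A$ whose images under $E_k$ are more than $2R$ apart. The translates of $\set{a\colon\abs{E_ka}\ls R}$ by these elements are disjoint. So this set has mass zero for an invariant mean on the discrete Abelian group $A$, and finitely many such sets cannot cover $A$.
\end{proof}

\end{document}
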